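\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Nonlinearity Management in Optics: Thin Slides, Intensity Clamping,\\
and Collapse Prevention at Arbitrary Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stack of thin Kerr slides separated by linear gaps prevents
wave collapse over an infinite distance, at powers that exceed the critical
power of the averaged medium by an arbitrarily large factor. The result
concerns smooth, radially symmetric solutions of the $(2+1)$-dimensional cubic
nonlinear Schr\"odinger equation, and it needs neither losses nor defocusing
layers. The intensity on the slides obeys a bound that is independent of their
number. We also show, without any closure assumption, that no beam below the
averaged critical power is guided by a lossless periodic stack.
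\end{abstract}

\maketitle

{\it Introduction}. A beam in a self-focusing Kerr medium can collapse once its
power $P$ exceeds a critical value $P_c$ \cite{sulem,weinstein}. Nonlinearity
management (NM) seeks to avert this by modulating the Kerr coefficient along the
direction of propagation. It was proposed for layered optical media
\cite{berge,towers} and for Bose-Einstein condensates \cite{saito,montesinos},
where it is still under study \cite{recent}. Centurion, Porter, Kevrekidis, and
Psaltis \cite{centurion} realized it with glass slides and air gaps. They saw no
collapse over nine periods for powers up to $5.9P_c$, while each slide removed
about 12\% of the power. Stacks of thin plates have since been used for pulse
compression. They are commonly modeled by replacing each plate with a nonlinear
phase screen \cite{vlasov,zhang} (see also \cite{goussev}), an approximation
that excludes collapse inside the glass by construction.

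Much less has been proved. For short periods, averaging theorems \cite{cs,cmv}
and scattering below the ground state \cite{dodson} exclude collapse when
$P<P_*$, where $P_*$ is the critical power of the averaged medium. Above $P_*$,
the limiting equation has collapsing solutions, and these theorems give no
information past the collapse distance. Collapse is arrested in an effective
equation for strong NM \cite{kps}, but that work leaves the original equation
open. In the opposite direction, sufficiently narrow beams collapse within a
single layer, whatever the period \cite{konotop,antonelli}. The published
proofs of collapse prevention that we know for the full layered equation thus
stop at $P_*$.

In this Letter, we show that $P_*$ can be exceeded by any factor. Let $f$ be the
ratio of slide thickness to gap length, each measured in diffraction units. We
prove that for small $f$, smooth radial beams never collapse if
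\begin{equation}\label{headline}
 P\le c\,\frac{\sqrt{\ln(1/f)}}{\ln\ln(1/f)}\;P_*\,,\qquad
 P_*=\Big(1+\frac1f\Big)P_c\,,
\end{equation}
where $c>0$ is an absolute constant. The beam need not be close to a soliton,
and the nonlinear phase per slide may be large. The mechanism has two parts.
The wave scattered by a thin slide has an $L^1$ norm controlled by the power
alone, and each gap removes more fine structure from a radial beam than a slide
can create. Our treatment of distant slides borrows the combination of
Duhamel's formula, radial decay, and fast escape of high frequencies from
Refs.~\cite{tao,ktv}. Inside a slide, we use the standard ansatz of weakly
nonlinear geometric optics \cite{carles}.

{\it Physical Setup}. We take the model of Ref.~\cite{centurion} with the Kerr
effect of the gaps omitted. Let $t$ be the propagation distance weighted by the
local diffraction coefficient. After rescaling $t$, the transverse coordinate
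$x\in\mathbb R^2$, and the field, we obtain the nonlinear Schr\"odinger (NLS)
equation
\begin{equation}\label{nls}
 iu_t+\Delta u+g(t)|u|^2u=0\,,\qquad u(0)=u_0\,.
\end{equation}
The slides occupy the intervals $I_j=[t_j,t_j+f]$, $j=0,1,\dots$, and we assume
only that $g$ is real and measurable and that
\begin{equation}\label{stack}
 t_0\ge0\,,\qquad t_{j+1}\ge t_j+f+1\,,\qquad |g|\le 1/f\,,\qquad
 g=0\ \text{outside the slides}.
\end{equation}
This allows uneven spacing and unequal slides. It also allows linear losses at
the interfaces, because factoring the accumulated transmission out of the field
only reduces $|g|$.

The {\it periodic stack} is the case $t_j=j(1+f)$ with $g=1/f$ on every slide.
Write $M=\|u_0\|_2^2$, and let $M_c\approx11.7$ be the squared $L^2$ norm of the
Townes soliton. Then $P/P_c=M/(fM_c)$. The mean of $g$ is $1/(1+f)$, so $P_*$
corresponds to $M=(1+f)M_c$. The experiment of Ref.~\cite{centurion} has
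$f\approx2/3$ and $P_*\approx2.5P_c$.

{\it Theoretical Setup}. We use the standard Strichartz theory \cite{cazenave},
whose proofs apply unchanged to bounded $g$. Each $u_0\in H^4$ has a unique
maximal solution, which is continuous in $H^4$, conserves $M$, and stays radial
if $u_0$ is radial. It ceases to exist at a finite distance (it {\it collapses})
only if its $L^3_tL^6_x$ norm diverges there.

Set $S(t)=e^{it\Delta}$, $\mathcal N(z)=|z|^2z$, $\jb x=(1+|x|^2)^{1/2}$, and
\[
 m(x)=\min(1,|x|)^{1/4}.
\]
The letter $C$ denotes absolute constants, and $K$ and $N$ denote powers of
two, with $N\ge2$. Fix a smooth radial function $0\le\varphi\le1$ that equals
$1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $\Pi_{\le K}$ be the Fourier
multiplier $\varphi(\xi/K)$, and put $\Pi_{>K}=1-\Pi_{\le K}$ and
$\Pi_N=\Pi_{\le N}-\Pi_{\le N/2}$. Bernstein's inequality and the radial bound
$|x||v(x)|^2\le C\|v\|_2\|\nabla v\|_2$ give, for radial $v$,
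\begin{equation}\label{sob}
 |\Pi_{\le K}v(x)|+|\Pi_Kv(x)|\le C\min\big\{K,(K/|x|)^{1/2}\big\}\|v\|_2\,.
\end{equation}
On radial functions, $S(\tau)$ has the kernel
$(4\pi i\tau)^{-1}e^{i(|x|^2+|y|^2)/4\tau}J_0(|x||y|/2\tau)$. Since
$|J_0(z)|\le Cz^{-\alpha}$ for $0\le\alpha\le1/2$, we have
\begin{equation}\label{hankel}
 |S(\tau)\phi(x)|\le C\tau^{-1}(\tau/|x|)^{\alpha}\,\big\||y|^{-\alpha}\phi\big\|_1\,,
 \qquad\tau>0\,.
\end{equation}
The same bound holds for $\Pi_NS(\tau)\phi$ and $\Pi_{>1}S(\tau)\phi$, because
the maximal function of $|x|^{-\alpha}$ is at most $C|x|^{-\alpha}$. With
$\alpha=1/2$, the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality
yield the known weighted estimate \cite{ktv}
\begin{equation}\label{wstr}
 \big\||x|^{1/2}u\big\|_{L^4_tL^\infty_x}\le
 C\big(\|u(0)\|_2+\|iu_t+\Delta u\|_{L^1_tL^2_x}\big)
\end{equation}
for radial $u$. Our first lemma describes the effect of the gaps.

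\medskip\noindent{\bf Lemma 1.} {\it For radial $\phi$, $N\ge2$, and $\tau\ge1$,}
\begin{align}
 |\Pi_NS(\tau)\phi(x)|&\le C\tau^{-1}(N\tau)^{-1/8}\,\|\jb y^{1/8}\phi\|_1
 &&\text{for }|x|\le N\tau/4\,,\label{far}\\
 m(x)\,|\Pi_NS(\tau)\phi(x)|&\le C\tau^{-1}N^{-1/4}\,\|\phi/m\|_1
 &&\text{for all }x\,.\label{gain}
\end{align}

\noindent{\it Proof.} The convolution kernel of $\Pi_NS(\tau)$ at $z$ is an
integral over $N/2\le|\xi|\le2N$ with phase $z\cdot\xi-\tau|\xi|^2$. If
$|z|\le N\tau/2$, the gradient of this phase has length at least $N\tau/2$. Two
integrations by parts then bound the kernel by $CN^2(N^2\tau)^{-2}$.

Let $|x|\le N\tau/4$, and split $\phi=\phi_{\rm in}+\phi_{\rm out}$ at
$|y|=N\tau/4$. By the kernel bound, $\phi_{\rm in}$ contributes at most
$C\tau^{-1}(N\tau)^{-1}\|\phi\|_1$, which is acceptable in both inequalities.
For $\phi_{\rm out}$, Eq.~(\ref{hankel}) with $\alpha=0$ gives (\ref{far}). With
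$\alpha=1/4$ it gives the bound $C\tau^{-1}(N|x|)^{-1/4}\|\phi\|_1$, and hence
(\ref{gain}). If $|x|>N\tau/4$, then (\ref{gain}) follows directly from
(\ref{hankel}) with $\alpha=1/4$. \hfill$\square$

\medskip
We next fix the parameters. Given $\mu\ge3$, let
\begin{equation}\label{par}
 D=C_1\mu\ln\mu\,,\qquad X=e^{C_2D^2},\qquad f\le e^{-C_3D^2},\qquad
 f^{-1/5}\le\Lambda<2f^{-1/5},\qquad\delta=X\Lambda^{-3},
\end{equation}
where $\Lambda$ is a power of two. The absolute constants $C_1,C_2,C_3\ge1$ will
be chosen in that order, and no constant $C$ depends on them. We write $\Gamma$
for any quantity of the form $e^{CD^2}$; it may change from line to line. Only
finitely many such quantities occur, so we can take $C_3$ large enough that all
of them satisfy
\begin{equation}\label{small}
 \Gamma Xf^{1/40}\le1\,.
\end{equation}
Note also that $\delta\le Xf^{3/5}$ and $f\Lambda^2\le32\delta$. We call a
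radial $v\in H^4$ with $\|v\|_2^2\le\mu$ {\it admissible} if
\begin{align}
 |v(x)|&\le D\jb x^{-1/8},\label{A1}\\
 m(x)\,|S(s)\Pi_{>K}v(x)|&\le XK^{-3}\qquad
 \text{for }0\le s\le f,\ \ 1\le K\le\Lambda\,.\label{A2}
\end{align}
The second lemma shows that an admissible field crosses a slide, and it
describes the wave that the slide emits.

\medskip\noindent{\bf Lemma 2.} {\it If $u(t_j)$ is admissible, then the solution
exists throughout $I_j$ and
\begin{equation}\label{L6}
 f^{-1}\!\int_{I_j}\|u\|_6^3\,dt\le CD^2\sqrt\mu\,.
\end{equation}
Moreover, there are radial functions $F_j$ and $R_j(s)$ such that
\begin{equation}\label{emit}
 i\int_{I_j}S(t-s)\,g\,\mathcal N(u)\,ds=S(t-t_j-f)F_j+\int_{I_j}S(t-s)R_j(s)\,ds\,,
\end{equation}
\begin{align}
 \|F_j/m\|_1&\le C\mu\,,&\|\jb y^{1/8}F_j\|_1&\le C\mu D\,,\label{F}\\
 \int_{I_j}\|R_j/m\|_1\,ds&\le\Gamma\delta\,,&
 \int_{I_j}\|\jb y^{1/8}R_j\|_1\,ds&\le1/f\,.\label{R}
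\end{align}
For each $N\ge2$, there is also a radial function $F_{j,N}$ with}
\begin{equation}\label{FN}
 \Pi_NF_{j,N}=\Pi_NF_j\,,\qquad\|F_{j,N}/m\|_1\le\Gamma XN^{-3}.
\end{equation}

\noindent{\it Proof.} We shift $t_j$ to $0$, drop the index $j$, and write
$v=u(0)$. Define
\[
 a=\Pi_{\le\Lambda}v\,,\qquad h(s)=S(s)\Pi_{>\Lambda}v\,,\qquad
 G(s)=\int_0^sg\,,\qquad U(s)=e^{iG(s)|a|^2}a\,.
\]
Then $|G|\le1$, $|U|=|a|\le CD\jb x^{-1/8}$, and $|h|\le\delta/m$. Both $a$ and
$h$ have $L^2$ norm at most $\sqrt\mu$. Differentiating $U$ gives
\[
 |\Delta(U-a)|\le CD^2|a|\,b\,,\qquad b=|a||\Delta a|+|\nabla a|^2,
\]
and Bernstein's inequality gives $\|b\|_1+\|b\|_\infty\le CD^2\Lambda^2$. Hence
\begin{equation}\label{lap}
 \|\Delta U\|_2+\|\Delta(U-a)/m\|_1+\|\jb y^{1/8}\Delta(U-a)\|_1\le\Gamma\Lambda^2.
\end{equation}

{\it (i) Crossing the slide.} Since $U_s=ig\mathcal N(U)$, the remainder
$w=u-U-h$ satisfies $w(0)=0$ and
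\[
 iw_s+\Delta w=-\Delta U-g\,[\mathcal N(u)-\mathcal N(U)]\,,
\]
where
\begin{equation}\label{diff}
 |\mathcal N(u)-\mathcal N(U)|\le C\big(|a|^2|h|+|a|^2|w|+|h|^3+|w|^3\big)\,.
\end{equation}
We estimate the regions $|y|\le1$ and $|y|>1$ separately, using that $m^{-p}$ is
locally integrable for $p<8$. This gives $\||a|^2h\|_2\le CD^2\delta$ and
$\|h\|_6^3\le C\delta^3+\delta^2\sqrt\mu\le C\delta$. Let $Y(s)$ be the sum of
the $L^\infty_tL^2_x$ and $L^3_tL^6_x$ norms of $w$ on $[0,s]$. Strichartz's
inequality and (\ref{lap}) imply that
\[
 Y(s)\le\Gamma\delta+\frac{CD^2}{f}\int_0^sY(s')\,ds'+\frac Cf\,Y(s)^3.
\]
As long as $2CY^2\le f$, we can absorb the last term, and Gronwall's inequality
gives
\begin{equation}\label{Y}
 Y\le\Gamma\delta\,.
\end{equation}
By (\ref{small}), $\Gamma\delta\le f^{1/2}f^{3/40}$, so the assumed bound holds
with room to spare. By continuity, (\ref{Y}) holds wherever the solution exists
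in $[0,f]$. Together with $\|a\|_6^3\le CD^2\sqrt\mu$, this rules out collapse
in the slide and proves (\ref{L6}).

{\it (ii) The emitted wave.} Substitute $ig\mathcal N(U)=\partial_s(U-a)$ and
integrate by parts in $s$. We obtain (\ref{emit}) with $\theta=G(f)$ and
\[
 F=\big(e^{i\theta|a|^2}-1\big)a\,,\qquad
 R=i\Delta(U-a)+ig\,[\mathcal N(u)-\mathcal N(U)]\,.
\]
Because the phase factor has modulus one,
$|F|\le\min\{2|a|,\sqrt2|a|^2,|a|^3\}$. To bound $\|F/m\|_1$, use the first
option for $|y|\le1$ and the second for $|y|>1$. To bound
$\|\jb y^{1/8}F\|_1$, use the third. This proves (\ref{F}).

The term $\Delta(U-a)$ contributes at most $\Gamma f\Lambda^2\le\Gamma\delta$ to
each integral in (\ref{R}). After division by $m$, the four terms in
(\ref{diff}) have $L^1$ norms at most
\[
 CD^2\delta\,,\qquad CD^2\|w\|_2\,,\qquad C\mu\delta\,,\qquad
 C\big(\|w\|_6^3+\|w\|_2^3\big)\,,
\]
respectively. For the last one we used $\|w\|_3^3\le\|w\|_6^3+\|w\|_2^3$. The
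first bound in (\ref{R}) now follows from (\ref{Y}) and $Y^2\le f$. For the
second, we have $\|\jb y^{1/8}\mathcal N(U)\|_1\le C\mu D$ and
\[
 \|\jb y^{1/8}\mathcal N(u)\|_1\le2\|u\|_3^3+2\mu\big\||y|^{1/2}u\big\|_\infty\,.
\]
By (\ref{wstr}) and (\ref{L6}), $\||y|^{1/2}u\|_{L^4_tL^\infty_x}\le\Gamma$ on
$[0,f]$. H\"older's inequality therefore bounds the second integral in
(\ref{R}) by $\Gamma f^{-1/4}\le1/f$.

{\it (iii) High frequencies of $F$.} Let $a_K=\Pi_{\le\min(K,\Lambda)}v$. Its
spectrum lies in $|\xi|\le2K$, and
\[
 \|a_K\|_\infty\le CD\,,\qquad\|a_K\|_2\le\sqrt\mu\,,\qquad
 |a-a_K|\le CXK^{-3}/m\,.
\]
The last bound follows from (\ref{A2}) if $1\le K<\Lambda$. It follows from
$D\le X$ if $K<1$, and $a_K=a$ if $K\ge\Lambda$. Expand
$F=\sum_{l\ge1}(i\theta)^l|a|^{2l}a/l!$, and choose $K_l$ so that
$N/8<2(2l+1)K_l\le N/4$. Then $\Pi_N$ annihilates $|a_{K_l}|^{2l}a_{K_l}$, so
we may take
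\[
 F_{N}=\sum_{l\ge1}\frac{(i\theta)^l}{l!}
 \Big(|a|^{2l}a-|a_{K_l}|^{2l}a_{K_l}\Big)\,.
\]
The bracket is at most $(2l+1)(|a|+|a_{K_l}|)^{2l}|a-a_{K_l}|$ in modulus, and
$\|(|a|+|a_{K_l}|)^2/m^2\|_1\le CD^2$. Thus
\[
 \|F_N/m\|_1\le CXN^{-3}\sum_{l\ge1}\frac{l^4(CD)^{2l}}{l!}\le\Gamma XN^{-3}.
\]
This proves (\ref{FN}). \hfill$\square$

\medskip
{\it Results}. We can now state and prove the main result.

\medskip\noindent{\bf Theorem.} {\it There is an absolute constant $C_*$ with the
following property. Let $\mu\ge3$, let $u_0$ be radial with
$\|u_0\|_{H^4}^2\le\mu$, and let the stack satisfy (\ref{stack}) with
\[
 f\le\exp\big(-C_*\mu^2\ln^2\mu\big)\,.
\]
Then the solution of (\ref{nls}) exists for all $t\ge0$. For every $n\ge0$ and
every $x$,}
\begin{equation}\label{clamp}
 |u(t_n,x)|\le C_*\,\mu\ln\mu\;\jb x^{-1/8},\qquad
 f^{-1}\!\int_{I_n}\|u\|_6^3\,dt\le C_*\,\mu^{5/2}\ln^2\mu\,.
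\end{equation}

\noindent{\it Proof.} By Lemma 2, it suffices to show that every $u(t_n)$ is
admissible. Suppose that $u(t_j)$ is admissible for all $j<n$, which is no
assumption when $n=0$. The solution then exists up to $t_n$. Put $v=u(t_n)$.
For $0\le s\le f$, Duhamel's formula and (\ref{emit}) give
\begin{equation}\label{duh}
 S(s)v=S(t_n+s)u_0+\mathcal F+\mathcal R\,,
\end{equation}
where
\[
 \mathcal F=\sum_{j<n}S(t_n+s-t_j-f)F_j\,,\qquad
 \mathcal R=\sum_{j<n}\int_{I_j}S(t_n+s-s')R_j(s')\,ds'\,.
\]
In the term that comes from slide $j$, the argument of $S$ is at least
$k=n-j\ge1$.

{\it (i) One frequency band.} Fix $N\ge2$. Let $T=(ND)^{32}$ and
$T'=(N/f)^{32}\ge T$. If $|x|>NT/4$, then (\ref{sob}) gives
$|\Pi_NS(s)v|\le C\sqrt{\mu/T}\le CN^{-4}$.

Now let $|x|\le NT/4$. In $\mathcal F$, we apply (\ref{gain}) to $F_j$ or
$F_{j,N}$ when $k\le T$, and we apply (\ref{far}) to $F_j$ when $k>T$. We treat
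$\mathcal R$ in the same way, with $T'$ in place of $T$. Writing
$\epsilon_N=\min\{C\mu,\Gamma XN^{-3}\}$, we find
\begin{align*}
 m|\Pi_N\mathcal F|&\le C\epsilon_NN^{-1/4}\ln T+C\mu D(NT)^{-1/8},\\
 m|\Pi_N\mathcal R|&\le\Gamma\delta N^{-1/4}\ln T'+Cf^{-1}(NT')^{-1/8}.
\end{align*}
The last term on each line is at most $CN^{-4}$. Also,
$|\Pi_NS(t)u_0|\le C\sqrt\mu\,N^{-3}$ by Bernstein's inequality. Therefore, for
all $x$ and independently of $n$,
\begin{equation}\label{band}
 m|\Pi_NS(s)v|\le C\sqrt\mu\,N^{-3}+C\epsilon_NN^{-1/4}\ln(ND)
 +\Gamma\delta N^{-1/4}\ln(N/f)\,.
\end{equation}

{\it (ii) The bound (\ref{A1}) for $|x|\ge1/2$.} Set $s=0$. Using
$\epsilon_N\le C\mu$ and (\ref{small}) in (\ref{band}), we get
$|\Pi_Nv|\le C\mu N^{-1/4}\ln(ND)$. By (\ref{sob}), we also have
$|\Pi_Nv|\le C(\mu N/|x|)^{1/2}$. The geometric mean of these bounds, with
weights $3/4$ and $1/4$, gives
\[
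 |\Pi_Nv(x)|\le C\mu\,N^{-1/16}\ln(ND)\,|x|^{-1/8}.
\]
Summing over $N$ and using (\ref{sob}) for $\Pi_{\le1}v$, we obtain
$|v(x)|\le C\mu\ln D\,\jb x^{-1/8}$.

{\it (iii) The bound (\ref{A1}) for $|x|\le1/2$.} The functions $\Pi_{\le1}v$
and $\Pi_{>1}S(t_n)u_0$ are bounded by $C\sqrt\mu$. It remains to estimate
$\Pi_{>1}\mathcal F$ and $\Pi_{>1}\mathcal R$. In this region, (\ref{far})
applies to every $N\ge2$ and every slide. For $\mathcal F$, use (\ref{hankel})
with $\alpha=0$ when $k\le D^8$, and use (\ref{far}) otherwise:
\[
 |\Pi_{>1}\mathcal F|\le C\mu\sum_{k\le D^8}k^{-1}
 +C\mu D\sum_{N\ge2}\sum_{k>D^8}k^{-9/8}N^{-1/8}\le C\mu\ln D\,.
\]
For $\mathcal R$, the same two inequalities and (\ref{R}) bound the contribution
of each pair $(N,k)$ by
\[
 Ck^{-1}\min\big\{\Gamma\delta,\ f^{-1}(Nk)^{-1/8}\big\}
 \le\Gamma Xf^{1/5}\,k^{-1}(Nk)^{-1/32}.
\]
By (\ref{small}), the sum of these contributions is at most $C$.

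Steps (ii) and (iii) show that $|v(x)|\le C\mu\ln D\,\jb x^{-1/8}$ everywhere.
Since $\ln D\le(2+\ln C_1)\ln\mu$, we obtain (\ref{A1}) by choosing $C_1$ so
that $C(2+\ln C_1)\le C_1$.

{\it (iv) The bound (\ref{A2}).} Let $1\le K\le\Lambda$. We sum (\ref{band})
over $N>K$, now using $\epsilon_N\le\Gamma XN^{-3}$. Because
$\delta K^{-1/4}\le XK^{-3}\Lambda^{-1/4}\le XK^{-3}f^{1/20}$, the result is
\[
 m|S(s)\Pi_{>K}v|\le XK^{-3}\Big[C\sqrt\mu/X+\Gamma K^{-1/4}\ln(2K)
 +\Gamma f^{1/20}\ln(1/f)\Big].
\]
The second term in the bracket is at most $1/6$ for $K\ge K_0$, where $K_0$ is
a power of two with $K_0\le e^{CD^2}$. This $K_0$ does not depend on $C_2$ or
$C_3$, and $K_0\le\Lambda$ by (\ref{small}). The first term is at most $1/6$
for large $C_2$, and the third is at most $1/6$ by (\ref{small}). Thus
(\ref{A2}) holds with $X/2$ in place of $X$ when $K_0\le K\le\Lambda$.

For $K<K_0$, write $\Pi_{>K}=(\Pi_{\le K_0}-\Pi_{\le K})+\Pi_{>K_0}$. Then
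(\ref{sob}) gives
\[
 m|S(s)\Pi_{>K}v|\le CK_0\sqrt\mu+\tfrac12XK_0^{-3}\le XK^{-3},
\]
provided $C_2$ is so large that $X\ge2CK_0^4\sqrt\mu$. Hence $v$ is admissible,
and the induction is complete. \hfill$\square$

\medskip
The quantity $|u(t_n,x)|^2$ is the nonlinear phase that a full slide imprints
in the phase-screen approximation. Equation (\ref{clamp}) thus says that this
phase, and with it the intensity on the entrance faces, is clamped at a level
that is independent of $n$ and $f$. The theorem also holds for vortex beams of
any fixed integer charge $q$, with $C_*$ depending on $q$. One only replaces
$J_0$ by $J_{|q|}$ in the derivation of (\ref{hankel}).

We now translate the theorem into a statement about power. Call a radial beam
{\it smooth} if $\|u_0\|_{H^4}^2\le2\|u_0\|_2^2$. Our transverse unit of length
is proportional to the square root of the gap length. Every fixed radial $H^4$
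beam is therefore smooth once the period is short enough. Let $P_{\rm safe}(f)$
be the supremum of the powers below which no smooth beam collapses in the
periodic stack.

\medskip\noindent{\bf Corollary.} {\it For all sufficiently small $f$,
\begin{equation}\label{window}
 c\,\frac{\sqrt{\ln(1/f)}}{\ln\ln(1/f)}\le\frac{P_{\rm safe}(f)}{P_*}\le\frac Cf\,.
\end{equation}
In particular, $P_{\rm safe}/P_*\to\infty$ as $f\to0$.}

\medskip\noindent{\it Proof.} The choice $\mu=c'\sqrt{\ln(1/f)}/\ln\ln(1/f)$, with
$c'=C_*^{-1/2}$, satisfies the hypothesis of the theorem for small $f$. It
covers all smooth beams with $M\le\mu/2$, which gives the lower bound.

For the upper bound, we use the virial identity \cite{glassey} for
$V=\|xu\|_2^2$,
\begin{equation}\label{virial}
 V''=8\|\nabla u\|_2^2-4g\|u\|_4^4\,,
\end{equation}
whose right-hand side is constant within each layer. For the Gaussian
$u_0=(M/\pi\sigma^2)^{1/2}e^{-|x|^2/2\sigma^2}$, it gives
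\[
 V(t)=M\sigma^2+\frac{4Mt^2}{\sigma^2}\Big(1-\frac{M}{4\pi f}\Big)
\]
in the first slide. The beam must collapse there if $M>4\pi f+\pi\sigma^4/f$.
It is smooth when $\sigma$ is a sufficiently large absolute constant.
\hfill$\square$

\medskip
The same computation, with $g$ replaced by its mean, shows that every such
Gaussian with $M>4\pi(1+f)$ collapses in the averaged medium. For small $f$, the
theorem covers many of these beams. Their survival is therefore caused by the
layering itself, and it cannot be explained by a reduced mean nonlinearity. The
formula for $V(t)$ also shows that some smoothness assumption is needed, since
$\sigma\to0$ produces collapse as soon as $M>4\pi f$.

Finally, we show that $P\ge P_*$ is the only regime in which a beam can be
guided. The moment method suggests a threshold of this kind under the
assumption of a quadratic phase \cite{montesinos,centurion}. For two
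alternating media, no such assumption is necessary.

\medskip\noindent{\bf Proposition.} {\it Consider the periodic stack with any
$f>0$. Let $u$ be a global $H^1$ solution with finite $V$, not necessarily
radial. If $0<P<P_*$, then $V(t)$ is unbounded.}

\medskip\noindent{\it Proof.} Let $p_n=V'(t_n+f)$. The function $V'$ is continuous.
We can evaluate the constant right-hand side of (\ref{virial}) at $t_n$, both
for slide $n$ and for the gap before it. This gives, for $n\ge1$,
\[
 p_n-p_{n-1}=8(1+f)\|\nabla u(t_n)\|_2^2-4\|u(t_n)\|_4^4
 \ge8\Big(1+f-\frac M{M_c}\Big)\frac{M^2}{V(t_n)}\,.
\]
Here we used the sharp inequality
$\|u\|_4^4\le2(M/M_c)\|\nabla u\|_2^2$ \cite{weinstein} and the uncertainty
principle $\|\nabla u\|_2^2\,V\ge M^2$. If $V$ were bounded, then
$p_n\to\infty$. But $V$ is positive and convex in each gap, so
$V(t_{n+1})\ge p_n$. This is a contradiction. \hfill$\square$

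\medskip
{\it Conclusions}. We have proved that NM with thin slides prevents the collapse
of smooth radial beams over any number of layers, at any multiple of the
averaged critical power. Diffraction in the gaps clamps the intensity on the
slides, without help from absorption or plasma formation.

The result has several limits. The slides must be very thin and the constants
are not optimized, so the theorem does not cover the value $f\approx2/3$ of
Ref.~\cite{centurion}. The gaps are linear, which at very high powers means
that they must be evacuated, and temporal dispersion is not included. The
theorem excludes collapse but does not assert that the beam stays guided, and
simulations of managed solitons indicate a slow radiative decay \cite{itin}.
Natural next problems are to close the gap in (\ref{window}) and to decide what
happens without rotational symmetry, where the gain in (\ref{gain}) is not
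available.

\end{document}
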